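\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\c{{\mathfrak{c}}}
\def\s{{\mathfrak{s}}}
\def\ab{{\alpha\beta}}
\def\ba{{\beta\alpha}}
\def\otau{\overline{\tau}}
\def\one{\mathbf{1}}
\def\del#1{\widetilde{#1}_\beta^{\,\alpha}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\L{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\X{\mathcal{X}}

\begin{document}

\title{Cluster formation in the mean-field Hegselmann-Krause model with finite speed of information propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hegselmann-Krause model with finite speed of information propagation for an arbitrary population, finite or continuous, and for influence functions that may vanish at large distances. We prove that the mean length of the agents' trajectories, taken over all times, is bounded by a constant that does not depend on the population. Consequently, every solution of the mean-field model with bounded initial datum converges to finitely many non-interacting clusters, in any dimension and without smallness assumptions. The estimate holds for a general class of non-symmetric systems with Lipschitz delays, and for undelayed cut-balanced systems, provided that nearby agents interact. This extends the convergence theorem of Hendrickx and Tsitsiklis to a continuum of agents; we show that the extension is false without that proviso. We also prove that the mean-field limit is uniform in time whenever the limiting solution reaches consensus.
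\end{abstract}

\textbf{2020 MR Subject Classification}: 34K25, 34K43, 82C22, 91D30, 93D50.

\section{Introduction}\label{sec:intro}

Models of opinion dynamics are meant to explain how a large population organizes itself through local interactions. In the model of Hegselmann and Krause \cite{HK}, agents are attracted only by opinions close to their own. The expected outcome is a splitting of the population into clusters, with global consensus as a special case.

Haskovec \cite{H21} introduced a version of the model in which information travels with a finite speed $\c>0$. We write it for a general population, that is, a probability space $(I,m)$ of agents. Agent $\alpha\in I$ has the opinion $x_\alpha(t)\in\R^d$ and sees agent $\beta$ with the delay $\tau_\ab(t)$ determined by
\begin{equation}\label{eq:tau}
 \c\,\tau_\ab(t)=|x_\alpha(t)-x_\beta(t-\tau_\ab(t))|.
\end{equation}
For any family of paths $w$ we write $\del{w}:=w_\beta(t-\tau_\ab(t))$, and we set $\xi_\ab:=\del{x}-x_\alpha$. Given an influence function $\psi\geq 0$, the opinions evolve by
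\begin{equation}\label{eq:mf}
 \dot x_\alpha=\int_I\psi(|\xi_\ab|)\,\xi_\ab\,\d m(\beta).
\end{equation}
If $m$ is uniform on $N$ points, this is the system of \cite{H21}, with the normalization $1/N$ in place of $1/(N-1)$. A general $m$ gives the mean-field model. This formulation in terms of trajectories follows \cite{H23}, where the Cucker-Smale model was considered; see also \cite{HRC26}.

For finite $N$ and positive $\psi$, consensus was proved in \cite{H21} in one dimension, and in higher dimensions under a smallness condition. Haskovec and Rodriguez Cartabia \cite{HRC23} removed that condition. For prescribed delays and positive $\psi$, consensus is known both for finite populations and for continuum models \cite{CPP,H21b,CP}. These results rely on the fact that all agents interact, so that the diameter of the group contracts. They do not apply to compactly supported $\psi$.

Convergence without connectivity assumptions has mostly been studied for undelayed systems. For finitely many agents, Hendrickx and Tsitsiklis \cite{HT} proved convergence under a weak form of reciprocity called cut-balance, and Jabin and Motsch \cite{JM} treated normalized weights. Proskurnikov and Calafiore \cite{PC} studied finite delayed systems that are reciprocal on time averages. The Lyapunov functions of \cite{HT} give the $i$-th smallest opinion the weight $K^{-i}$ and degenerate as $N\to\infty$, and the extension to a continuum of agents is raised there as an open problem. The convergence results for a continuum in \cite{BHT,CFT,HO} assume exact symmetry of the interactions. The closest to ours is that of Hendrickx and Olshevsky \cite{HO}: in an undelayed symmetric system in which nearby agents attract each other at a rate bounded from below, almost every agent converges to one of finitely many clusters. Symmetry makes $\int f(x_\alpha)\,\d m$ nonincreasing for every convex $f$.

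The system \eqref{eq:tau}--\eqref{eq:mf} has no such symmetry. It does not conserve the mean, and an agent may be attracted by another one who does not see it at all. The main contribution of this paper is an estimate that needs neither symmetry nor a finite number of agents: the total amount of interaction, integrated over all times, is bounded independently of the population. This quantity is a delayed, continuous-time analogue of Chazelle's total $s$-energy \cite{Ch} with $s=1$. To our knowledge, the estimate gives the first proof of cluster formation for a mean-field bounded confidence model with delay.

\section{Overview of main results}\label{sec:main}

We assume that $\psi:[0,\infty)\to[0,\infty)$ is Lipschitz continuous and that
\begin{equation}\label{cond:psi}
 \psi(0)>0,\qquad \sup_{r>0}r\psi(r)\leq\s<\c .
\end{equation}
The second condition is the speed limit of \cite{H21}. We do not assume monotonicity or global positivity of $\psi$. Fix $R_0>0$, put $\otau:=2R_0/\c$, and let $\X$ be the set of $\s$-Lipschitz paths $[-\otau,0]\to\{|x|\leq R_0\}$. It is compact in the uniform norm. An initial datum is a measurable map $x^0:I\to\X$. We denote by $\mu_t$ the law of $x_\alpha(t)$ under $m$.

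\begin{theorem}\label{thm:fs}
For every population and every initial datum, the system \eqref{eq:tau}--\eqref{eq:mf} has a unique global solution. There is a constant $C$, depending only on $d,\psi,\c,\s$ and $R_0$, such that
\begin{equation}\label{eq:fs}
 \int_I\int_0^\infty|\dot x_\alpha|\,\d t\,\d m(\alpha)\leq C,\qquad
 \int_0^\infty E(t)\,\d t\leq C,
\end{equation}
where $E(t):=\iint\psi(|x-y|)|x-y|\,\d\mu_t(x)\,\d\mu_t(y)$. Moreover, there are finitely many points $z_1,\dots,z_n$, with $\psi(|z_k-z_l|)=0$ for $k\neq l$, such that for almost every $\alpha$ the opinion $x_\alpha(t)$ converges to one of them as $t\to\infty$.
\end{theorem}

In particular, $\mu_t$ converges to a finite combination $\mu_\infty$ of Dirac masses. If $\psi>0$ on $[0,R)$, the clusters are at least $R$ apart. The quantity $E$ vanishes exactly on configurations of non-interacting clusters. By \eqref{eq:fs}, the total time during which $E>\eps$ is at most $C/\eps$, whatever the number of agents. The order $1/\eps$ is optimal, see Section \ref{sec:ex}.

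Theorem \ref{thm:fs} is a consequence of a result for the general system
\begin{equation}\label{eq:gen}
 \dot x_\alpha=\int_I a_\ab(t)\,\xi_\ab(t)\,\d m(\beta),\qquad \xi_\ab(t)=x_\beta(t-\tau_\ab(t))-x_\alpha(t).
\end{equation}
Here $a$ and $\tau$ are measurable in $(\alpha,\beta,t)$ and may depend on the solution in any way. A solution is a measurable family of continuous paths on $[-\otau,\infty)$, uniformly bounded on bounded time intervals, such that each $x_\alpha$ is absolutely continuous for $t\geq0$ and satisfies \eqref{eq:gen} almost everywhere. For constants $K\geq1$, $\otau\geq0$ and $r_0>0$ we make the following assumptions.
\begin{itemize}
\item[(A1)] $0\leq a_\ab\leq K$ and $0\leq\tau_\ab\leq\otau$.
\item[(A2)] $a_\ab(t)\geq 1/K$ whenever $|\xi_\ab(t)|\leq r_0$.
\item[(A3)] One of the following two conditions holds.
\begin{itemize}
\item[(i)] Each $t\mapsto\tau_\ab(t)$ is $K$-Lipschitz, and
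$$K^{-1}\psi_\ab(|\xi_\ab|)\leq a_\ab\leq K\psi_\ab(|\xi_\ab|)$$
for some functions $\psi_\ab=\psi_\ba\geq0$ such that $r\mapsto r\psi_\ab(r)$ is $K$-Lipschitz on $[0,2R_0]$.
\item[(ii)] $\tau\equiv0$ and the system is cut-balanced: for all $t$ and all measurable $S\subset I$,
$$\int_{\alpha\notin S}\int_{\beta\in S}a_\ab\,\d m\,\d m\leq K\int_{\alpha\in S}\int_{\beta\notin S}a_\ab\,\d m\,\d m .$$
\end{itemize}
\end{itemize}

\begin{theorem}\label{thm:gen}
Let $x$ be a solution of \eqref{eq:gen} with $|x_\alpha(t)|\leq R_0$ for $t\in[-\otau,0]$, and let (A1)--(A3) hold. Then
\begin{equation}\label{eq:main}
 \int_0^\infty\!\iint a_\ab(t)\,|\xi_\ab(t)|\,\d m(\beta)\,\d m(\alpha)\,\d t\leq C(d,K,\otau,r_0,R_0).
\end{equation}
Almost every trajectory has finite length and converges to one of finitely many points, whose mutual distances are at least $r_0$.
\end{theorem}

Condition (i) allows constant, time-dependent, pair-dependent and state-dependent delays of any bounded size. It does not require $\tau_\ab=\tau_\ba$, and it allows arbitrary measurable factors in the rates that are bounded above and away from zero. In particular, it covers the normalization $1/(N-1)$ of \cite{H21}. Under condition (ii), the theorem extends the result of \cite{HO} from symmetric to cut-balanced interactions, with no regularity assumption on $a$. We show in Section \ref{sec:ex} that without (A2) a cut-balanced continuum need not converge, even in distribution.

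Our last result concerns the limits $N\to\infty$ and $t\to\infty$ for \eqref{eq:tau}--\eqref{eq:mf}. A probability measure $P$ on $\X$ defines the population $(\X,P)$, with the identity as initial datum. Empirical measures correspond to finite systems. We denote by $W_1$ the Wasserstein distance.

\begin{theorem}\label{thm:mfl}
Let $P_n\to P$ weakly on $\X$, and let $\mu^n_t$ and $\mu_t$ be the corresponding laws. Then $W_1(\mu^n_t,\mu_t)\to0$ locally uniformly in $t$. If $\mu_\infty$ is a Dirac mass, which is always the case when $\psi>0$ on $[0,2R_0]$, then
$$\lim_{n\to\infty}\ \sup_{0\leq t\leq\infty}W_1(\mu^n_t,\mu_t)=0 .$$
\end{theorem}

Thus in this case the consensus point of a large system is close to that of the mean-field model, although neither is given by a conservation law. The consensus assumption cannot be dropped, see Section \ref{sec:ex}.

The proof of \eqref{eq:main} proceeds inwards from the boundary of a ball that contains the population. Suppose that the interaction outside some ball is already controlled. A thin cap of that ball has small diameter, so all agents in it attract each other by (A2). In Section \ref{sec:scalar} we construct a Lyapunov functional for such a cap which tolerates non-symmetric rates, delays and an integrable forcing. In Section \ref{sec:multiD} we use (A3) to show that the agents outside the ball exert only an integrable forcing. This controls the interaction outside a slightly smaller ball, and finitely many steps exhaust the population. The theorems are derived in Section \ref{sec:clusters}. We make no attempt to optimize the constants. The method does not cover $\psi(0)=0$, or rates normalized by the number of neighbors.

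\subsection{Comparison principle and solvability of \eqref{eq:tau}--\eqref{eq:mf}}

\begin{lemma}\label{lem:comp}
Let $0\leq b_\ab\leq k$. Let $w$ be a measurable family of continuous scalar paths, uniformly bounded on bounded time intervals and absolutely continuous for $t\geq t_0$. If $w\leq0$ for $t\leq t_0$ and $\dot w_\alpha\leq\int b_\ab(\del{w}-w_\alpha)\,\d m(\beta)$ for almost all $t>t_0$, then $w\leq0$.
\end{lemma}

\begin{proof}
Let $n(t):=\sup_\alpha\sup_{r\leq t}(w_\alpha(r))_+$. The derivative of $(w_\alpha)_+$ is almost everywhere at most $kn(t)$. Hence $n(t)\leq k\int_{t_0}^tn$, and $n\equiv0$ by Gr\"onwall's lemma.
\end{proof}

Taking $w=e\cdot x-R_0$ with unit vectors $e$, we see that solutions of \eqref{eq:gen} starting in $\{|x|\leq R_0\}$ remain there. The next lemma adapts the fixed point argument of \cite{H21}.

\begin{lemma}\label{lem:wp}
The system \eqref{eq:tau}--\eqref{eq:mf} has a unique global solution with $\s$-Lipschitz paths. It satisfies (A1), (A2) and (A3)(i), with constants depending only on $\psi,\c,\s,R_0$. For two solutions $x,x'$ on the same population, the function $\Delta_\alpha(t):=\max_{[-\otau,t]}|x_\alpha-x'_\alpha|$ satisfies
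\begin{equation}\label{eq:stab}
 \int\Delta_\alpha(t)\,\d m\leq e^{\Lambda t}\int\Delta_\alpha(0)\,\d m,\qquad\Lambda=\Lambda(\psi,\c,\s,R_0).
\end{equation}
\end{lemma}

\begin{proof}
Extend the initial paths by constants to $t\leq-\otau$. Fix $T>0$ and let $\mathbb{X}$ be the set of measurable families of $\s$-Lipschitz paths on $(-\infty,T]$ that equal $x^0$ for $t\leq0$. For such a family, $\tau\mapsto\c^{-1}|x_\alpha(t)-x_\beta(t-\tau)|$ is a contraction of $[0,\infty)$. Hence \eqref{eq:tau} has a unique solution, which is measurable as a limit of iterates. For two families, possibly with different initial data, we have $\c|\tau_\ab-\tau'_\ab|\leq|\xi_\ab-\xi'_\ab|$ and $|\xi_\ab-\xi'_\ab|\leq\Delta_\alpha+\Delta_\beta+\s|\tau_\ab-\tau'_\ab|$. Therefore
\begin{equation}\label{eq:xi}
 |\xi_\ab-\xi'_\ab|\leq\frac{\c}{\c-\s}\,(\Delta_\alpha+\Delta_\beta).
\end{equation}
The map $\xi\mapsto\psi(|\xi|)\xi$ is bounded by $\s$ and Lipschitz on bounded sets. So the Picard operator of \eqref{eq:mf} maps $\mathbb{X}$ into itself. By \eqref{eq:xi} it is a contraction for the complete metric $\sup_\alpha\sup_{0\leq t\leq T}e^{-\Lambda t}|x_\alpha(t)-x'_\alpha(t)|$ when $\Lambda$ is large. This gives existence and uniqueness.

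The function $\psi$ is bounded, so Lemma \ref{lem:comp} gives $|x_\alpha|\leq R_0$. Hence $|\xi_\ab|\leq2R_0$ and $\tau_\ab\leq\otau$. Integrating \eqref{eq:xi} over the agents and using Gr\"onwall's lemma, we obtain \eqref{eq:stab}. From \eqref{eq:tau},
$$\c|\tau_\ab(t)-\tau_\ab(t')|\leq2\s|t-t'|+\s|\tau_\ab(t)-\tau_\ab(t')|,$$
so the delays are $2\s/(\c-\s)$-Lipschitz. Finally, (A2) follows from $\psi(0)>0$ and the continuity of $\psi$.
\end{proof}

\section{Two examples}\label{sec:ex}

\textbf{Cut-balance alone does not give convergence.}
Let $I=\mathbb{Z}$, with masses $m_i=2^{-|i|}/3$, and let $d=1$, $\tau\equiv0$. Put
$$x_0(t)=\tfrac14\sin t,\qquad x_i(t)=\operatorname{sign}(i)\,(1-2^{-|i|})\quad\mbox{for }i\neq0,$$
and define
$$a_{i,i\pm1}:=\frac{4^{-|i|}\pm\dot x_i/2}{m_{i\pm1}\,|x_{i\pm1}-x_i|},\qquad a_{ij}:=0\quad\mbox{if }|i-j|\neq1 .$$
The opinions are increasing in $i$, so $\sum_jm_ja_{ij}(x_j-x_i)=\dot x_i$, which is \eqref{eq:gen}. The numerator and the denominator of $a_{i,i\pm1}$ are both comparable to $4^{-|i|}$, uniformly in $i$ and $t$. Hence $a_{ij}\leq K$ and $a_{ij}\leq Ka_{ji}$ for some $K$, so that (A1) and (A3)(ii) hold. Nevertheless, one third of the population oscillates forever and $\mu_t$ does not converge. Replacing agent $i$ by an interval of length $m_i$ gives the same example on $I=[0,1]$. By contrast, cut-balanced finite systems always converge \cite{HT}, and symmetric continua always converge in distribution \cite{HO}.

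\medskip\noindent
\textbf{A single agent can merge two clusters.}
Consider \eqref{eq:tau}--\eqref{eq:mf} with $d=1$, where $\psi>0$ on $[0,1)$ and $\psi=0$ on $[1,\infty)$. Take $N=2n+1$ agents with constant initial paths: $n$ at $3/4$, $n$ at $-3/4$, and one at $0$. By uniqueness, the middle agent stays at $0$ and the two groups are at $\pm X(t)$, with $|X|\leq3/4$. Theorem \ref{thm:fs} forces $X(t)\to0$, so every finite system reaches consensus. The mean-field limit is the stationary state $\frac12(\delta_{-3/4}+\delta_{3/4})$. Thus the convergence in Theorem \ref{thm:mfl} is not uniform in time in general.

As long as $X$ stays at least $1/2$, the two groups do not see each other and $|\dot X|\leq\s/N$. Hence $X\geq1/2$ on $[0,N/(4\s)]$, and on this interval $E(t)\geq c/N$ with $c=c(\psi)>0$. So the bound $C/\eps$ on the time spent with $E>\eps$ has the right order, and no rate of convergence to $\mu_\infty$ holds uniformly in the population.

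\section{A scalar inequality}\label{sec:scalar}

In this section we consider a scalar quantity $y_\alpha\in[0,1]$, which will measure the height of an agent in a cap. No reciprocity is assumed, except that all agents with positive height attract each other.

\begin{proposition}\label{prop:scalar}
There are $\kappa\in(0,1/2]$ and $C$, depending only on $K$ and $\otau$, with the following property. Let (A1) hold. Let $y$ be a measurable family of continuous paths $[-\otau,\infty)\to[0,1]$, Lipschitz for $t\geq0$, and let $f\geq0$ be bounded and measurable. Assume that
\begin{gather}
 \dot y_\alpha\leq\int a_\ab(\del{y}-y_\alpha)\,\d m(\beta)+f_\alpha\qquad\mbox{for almost all }t>0,\label{eq:sub}\\
 a_\ab\geq1/K\qquad\mbox{whenever }y_\alpha>0\mbox{ and }\del{y}>0.\label{eq:complete}
\end{gather}
Then
$$\int_0^\infty\!\iint\one_{\{y_\alpha>1-\kappa\}}\,a_\ab|\del{y}-y_\alpha|\,\d m\,\d m\,\d t
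 \leq C\left(m\Big\{\max_{[-\otau,0]}y_\alpha>0\Big\}+\int_0^\infty\!\!\int f_\alpha\,\d m\,\d t\right).$$
\end{proposition}

We fix the constants
\begin{equation}\label{eq:const}
 k:=2K,\quad H:=2\otau+1,\quad\lambda:=e^{-2kH},\quad\eps:=\frac\lambda2,\quad\eta:=\frac{\lambda^3}{2k},\quad\kappa:=\frac{\lambda\eps\eta}{8}.
\end{equation}

\subsection{The Lyapunov functional}

For $Q>0$ and integrable $w:I\to[0,\infty)$ define
$$W_Q(q):=\frac{qQ}{q+Q},\qquad\Phi_Q(w):=\int_0^\infty W_Q\big(m\{w>\sigma\}\big)\,\d\sigma,\qquad
 \L(w):=\sup_{Q>0}\big[\Phi_Q(w)-(1-\eta)Q\big].$$
The functional $\Phi_Q$ is a Lorentz norm \cite{L}. It weights agents according to their rank, which is the idea used in \cite{HT} for finite systems. The supremum over $Q$ adapts the weights to the mass present near the top, which may be arbitrarily small, while keeping them bounded.

\begin{lemma}\label{lem:L}
\begin{itemize}
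\item[(a)] $\Phi_Q$ is monotone, positively homogeneous and subadditive, and $\Phi_Q(w)\leq\int w\,\d m$. Consequently, $0\leq\L(w)\leq\int w\,\d m$ and $\L(w+w')\leq\L(w)+\int w'\,\d m$.
\item[(b)] Let $0\leq w\leq u\leq1$, and let $w\geq1-\eta/2$ wherever $w\neq u$. Then
$$\L(w)\leq\L(u)-\frac{\eta^2}{16}\int(u-w)\,\d m .$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Monotonicity and homogeneity are clear, and $W_Q(q)\leq q$ gives the upper bound. Subadditivity follows from the two identities
$$W_Q(q)=\int_0^\infty\min\{q,r\}\,\frac{2Q^2\,\d r}{(r+Q)^3},\qquad
 \int_0^\infty\min\big\{m\{w>\sigma\},r\big\}\,\d\sigma=\inf_{c\geq0}\Big[rc+\int(w-c)_+\,\d m\Big],$$
since the last expression is subadditive in $w$. Letting $Q\to0$ shows that $\L\geq0$.

(b) Let $\sigma_0:=1-\eta/2$ and $q_*:=m\{w\geq\sigma_0\}$. We have $\partial_QW_Q(q)=q^2/(q+Q)^2$, and $m\{w>\sigma\}\geq q_*$ for $\sigma<\sigma_0$. If $Q/(q_*+Q)\leq\eta/4$, it follows that
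$$\frac{\d}{\d Q}\big[\Phi_Q(w)-(1-\eta)Q\big]\geq\sigma_0\Big(1-\frac\eta4\Big)^2-(1-\eta)>0 .$$
So the supremum defining $\L(w)$ may be restricted to those $Q$ with $Q/(q_*+Q)\geq\eta/4$. For these $Q$ we have $W_Q'(q)=Q^2/(q+Q)^2\geq\eta^2/16$ on $[0,q_*]$. The sets $\{w>\sigma\}$ and $\{u>\sigma\}$ coincide for $\sigma<\sigma_0$, and both are contained in $\{w\geq\sigma_0\}$ for $\sigma\geq\sigma_0$. Hence
$$\Phi_Q(u)-\Phi_Q(w)\geq\frac{\eta^2}{16}\int_0^1\big(m\{u>\sigma\}-m\{w>\sigma\}\big)\,\d\sigma=\frac{\eta^2}{16}\int(u-w)\,\d m,$$
and the claim follows by taking the supremum.
\end{proof}

By (a), $\Phi_Q(|\cdot|)$ is a continuous seminorm on $L^1(m)$, so the triangle inequality also holds for $L^1$-valued integrals.

\subsection{Decay over one time step}

We first turn the quantity to be estimated into a negative source term. Put
$$b_\ab:=a_\ab\Big(1+\tfrac12\operatorname{sign}(\del{y}-y_\alpha)\Big),\qquad g_\alpha:=\frac12\int a_\ab|\del{y}-y_\alpha|\,\d m(\beta).$$
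Then $0\leq b_\ab\leq k$ and $0\leq g_\alpha\leq K/2$. Moreover, $b_\ab\geq1/k$ in the situation of \eqref{eq:complete}, and \eqref{eq:sub} reads $\dot y_\alpha\leq\int b_\ab(\del{y}-y_\alpha)\,\d m-g_\alpha+f_\alpha$. The truncation $z_\alpha:=\eps^{-1}(y_\alpha-1+\eps)_+$ takes values in $[0,1]$ and is a convex nondecreasing function of $y_\alpha$. It therefore satisfies, almost everywhere in $t$,
\begin{equation}\label{eq:z}
 \dot z_\alpha\leq\int b_\ab(\del{z}-z_\alpha)\,\d m(\beta)-g_\alpha\one_{\{z_\alpha>0\}}+f_\alpha/\eps .
\end{equation}

Fix $t_0\geq0$ and $t_2\in[t_0+H,t_0+2H]$, and let $t_1:=t_2-\otau$. Working with extrema over delay windows, as is usual for delayed consensus systems \cite{H21b,CP,HRC23}, we define
$$u_\alpha:=\max_{[t_0-\otau,t_0]}z_\alpha,\qquad u^+_\alpha:=\max_{[t_1,t_2]}z_\alpha,\qquad
 F_\alpha:=\int_{t_0}^{t_2}f_\alpha\,\d t,\qquad G_\alpha:=\int_{t_0}^{t_1}g_\alpha\one_{\{y_\alpha>1-\kappa\}}\,\d t .$$

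\begin{lemma}\label{lem:step}
There is $C=C(K,\otau)$ such that
$$\int G\,\d m\leq C\left(\L(u)-\L(u^+)+C\int F\,\d m\right).$$
\end{lemma}

\begin{proof}
\emph{Step 1: the agents that end near the top have interacted.} Since $y\leq1$, \eqref{eq:sub} gives $\frac{\d}{\d t}(1-y_\alpha)\geq-k(1-y_\alpha)-f_\alpha$. Hence
\begin{equation}\label{eq:back}
 \lambda\,(1-y_\alpha(r))\leq1-y_\alpha(t)+F_\alpha\qquad\mbox{for }t_0\leq r\leq t\leq t_2 .
\end{equation}
Let $\NN:=\{\alpha:\ u^+_\alpha>0,\ F_\alpha\leq\eps\}$. If $\alpha\in\NN$, then $1-y_\alpha(t)<\eps$ for some $t\in[t_1,t_2]$. As $2\eps=\lambda$, \eqref{eq:back} shows that $y_\alpha>0$ on $[t_0,t_1]$. Since $t_1-1-\otau\geq t_0$, we conclude that
\begin{equation}\label{eq:N}
 b_\ab(t)\geq1/k\qquad\mbox{for }\alpha,\beta\in\NN,\quad t\in[t_1-1,t_1].
\end{equation}

\emph{Step 2: comparison with linear problems.} For $\sigma\in(0,1)$ let $S_\sigma:=\{u>\sigma\}$. Let $\varphi^\sigma$ solve
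$$\dot\varphi_\alpha=\int b_\ab(\del{\varphi}-\varphi_\alpha)\,\d m(\beta)\quad\mbox{on }[t_0,t_2],\qquad\varphi_\alpha=\one_{S_\sigma}(\alpha)\quad\mbox{on }[t_0-\otau,t_0].$$
Let $\chi$ solve the same equation with the source $f_\alpha/\eps$ and zero initial datum. The coefficients $b$ and $\tau$ are given here, so Picard iteration yields bounded solutions that are measurable in all variables. Lemma \ref{lem:comp} gives $0\leq\varphi^\sigma\leq1$ and $\chi\geq0$. The function $n(t):=\int\max_{r\leq t}\chi_\alpha(r)\,\d m$ satisfies $n(t)\leq\eps^{-1}\int F\,\d m+k\int_{t_0}^tn$. Thus $\overline\chi_\alpha:=\max_{[t_0,t_2]}\chi_\alpha$ obeys
\begin{equation}\label{eq:chi}
 \int\overline\chi\,\d m\leq\frac1{\lambda\eps}\int F\,\d m .
\end{equation}
The function $\zeta:=\int_0^1\varphi^\sigma\,\d\sigma+\chi-z$ is nonnegative on $[t_0-\otau,t_0]$. By \eqref{eq:z},
$$\dot\zeta_\alpha\geq\int b_\ab(\del{\zeta}-\zeta_\alpha)\,\d m(\beta)+g_\alpha\one_{\{z_\alpha>0\}}.$$
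Lemma \ref{lem:comp} gives $\zeta\geq0$, and then $\dot\zeta_\alpha\geq-k\zeta_\alpha+g_\alpha\one_{\{z_\alpha>0\}}$. Since $\kappa\leq\eps$, we obtain
\begin{equation}\label{eq:compz}
 z_\alpha(t)\leq\int_0^1\varphi^\sigma_\alpha(t)\,\d\sigma+\overline\chi_\alpha-\lambda G_\alpha\qquad\mbox{for }t\in[t_1,t_2].
\end{equation}

\emph{Step 3: bounds on $\varphi^\sigma$.} Fix $\sigma$ and write $S:=S_\sigma$, $\varphi:=\varphi^\sigma$, $q:=m(S)$ and $p:=m(\NN\setminus S)$. We have
\begin{equation}\label{eq:1phi}
 \frac{\d}{\d t}(1-\varphi_\alpha)\geq-k(1-\varphi_\alpha)+\int b_\ab(1-\del{\varphi})\,\d m(\beta).
\end{equation}
For $\alpha\notin S$ this gives $\varphi_\alpha\leq1-\lambda$ up to time $t_2$. Gr\"onwall's lemma, used as for $\chi$, gives $\int\max_{r\leq t}\varphi_\beta(r)\,\d m\leq qe^{k(t-t_0)}$. Hence also $\varphi_\alpha\leq q/\lambda$ for $\alpha\notin S$.

If $\alpha\in\NN$ and $t\in[t_1-1,t_1]$, then by \eqref{eq:N} the agents $\beta\in\NN\setminus S$ contribute at least $\lambda p/k$ to the integral in \eqref{eq:1phi}. So $\varphi_\alpha\leq1-\lambda^2p/k$ on $[t_1,t_2]$. Put
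$$\theta:=\frac\lambda2,\qquad\omega:=\min\Big\{\frac{2q}{\lambda},\,1-\frac\lambda2\Big\},\qquad
 v^\sigma:=\Big(1-\frac{\lambda^2p}{k}\Big)\one_S+\omega\,\one_{\NN\setminus S}.$$
Since $(1-\theta)\omega\geq\min\{q/\lambda,1-\lambda\}$, the above bounds give
\begin{equation}\label{eq:lazy}
 \varphi^\sigma_\alpha(t)\leq\theta\one_{S_\sigma}(\alpha)+(1-\theta)v^\sigma_\alpha\qquad\mbox{for }\alpha\in\NN,\quad t\in[t_1,t_2].
\end{equation}

We claim that
\begin{equation}\label{eq:level}
 \Phi_Q(v^\sigma)\leq W_Q\big(m(S_\sigma)\big)\qquad\mbox{whenever }\ \frac{Q}{m(\NN)+Q}\leq\eta .
\end{equation}
Indeed, $\omega\leq1-\lambda^2p/k$ because $k\geq2$, so that
$$\Phi_Q(v^\sigma)=\Big(1-\frac{\lambda^2p}{k}\Big)W_Q(q)+\omega\big(W_Q(q+p)-W_Q(q)\big).$$
Using $q+p\geq m(\NN)$ and \eqref{eq:const}, we bound the last term by
$$\frac{2q}{\lambda}\cdot\frac{pQ^2}{(q+Q)(q+p+Q)}\leq\frac{2p\eta}{\lambda}\,W_Q(q)=\frac{\lambda^2p}{k}\,W_Q(q),$$
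which proves \eqref{eq:level}.

\emph{Step 4: conclusion.} Let
$$\gamma_\alpha:=\frac{\eta}{4KH}\,G_\alpha\one_{\{F_\alpha\leq\kappa\}}.$$
Since $G\leq KH$, we have $\gamma\leq\eta/4$, and clearly $\theta\gamma\leq\lambda G$. If $\gamma_\alpha>0$, then $1-y_\alpha<\kappa$ at some time in $[t_0,t_1]$. By \eqref{eq:back}, $1-y_\alpha(t_0)\leq2\kappa/\lambda=\eps\eta/4$, so $u_\alpha\geq1-\eta/4$. Therefore Lemma \ref{lem:L}(b) applies to $w=u-\gamma$.

From \eqref{eq:compz} and \eqref{eq:lazy} we obtain, on all of $I$,
\begin{equation}\label{eq:uplus}
 u^+\one_\NN\leq\theta(u-\gamma)+(1-\theta)\int_0^1v^\sigma\,\d\sigma+\overline\chi .
\end{equation}
Let $Q$ be such that $\Phi_Q(u^+\one_\NN)>(1-\eta)Q$. Since $\Phi_Q(u^+\one_\NN)\leq W_Q(m(\NN))$, this forces $Q/(m(\NN)+Q)<\eta$. Then \eqref{eq:level} gives $\Phi_Q(\int_0^1v^\sigma\d\sigma)\leq\Phi_Q(u)$, and \eqref{eq:uplus} yields
$$\Phi_Q(u^+\one_\NN)-(1-\eta)Q\leq\theta\L(u-\gamma)+(1-\theta)\L(u)+\int\overline\chi\,\d m .$$
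For all other $Q$ this inequality is trivial, as its left-hand side is nonpositive. We take the supremum over $Q$. We then use $u^+-u^+\one_\NN\leq\one_{\{F>\eps\}}\leq F/\eps$, Lemma \ref{lem:L} and \eqref{eq:chi}, and arrive at
$$\L(u^+)\leq\L(u)-\frac{\theta\eta^2}{16}\int\gamma\,\d m+\frac{2}{\lambda\eps}\int F\,\d m .$$
The lemma follows, because $G\leq4KH\gamma/\eta+KHF/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
We sum Lemma \ref{lem:step} over the steps of the grid $0,H,2H,\dots$. The function $u^+$ of one step is the function $u$ of the next, so the terms $\L$ telescope. We have $\L\geq0$, and in the first step $\L(u)\leq m\{\max_{[-\otau,0]}y_\alpha>0\}$. This proves the claimed bound with the intervals $(nH-\otau,nH)$, $n\geq1$, omitted from the time integral. The grid $0,\frac32H,\frac52H,\dots$ gives the same bound with the intervals $((n+\frac12)H-\otau,(n+\frac12)H)$ omitted. The two omitted sets are disjoint, since $\otau<H/2$.
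\end{proof}

\section{Multidimensional case}\label{sec:multiD}

Throughout this section the assumptions of Theorem \ref{thm:gen} hold, and we write $j_\ab:=a_\ab|\xi_\ab|$. We prove a localized form of \eqref{eq:main}, which is also needed for Theorem \ref{thm:mfl}.

\begin{proposition}\label{prop:loc}
Let $o\in\R^d$ with $|o|\leq3R_0$, and let $0<\rho_*\leq R_0$. Then
$$\int_0^\infty\!\iint\one_{\{|x_\alpha-o|>\rho_*\}}\,j_\ab\,\d m\,\d m\,\d t\leq C\,m\Big\{\max_{[-\otau,0]}|x_\alpha-o|>\rho_*/2\Big\},$$
where $C$ depends only on $d,K,\otau,r_0,R_0$ and $\rho_*$.
\end{proposition}

We move the origin to $o$ and put $R:=4R_0$. Then $|x_\alpha|\leq R$ and $|\xi_\ab|\leq2R_0\leq R$ at all times. For $\rho>0$ we define the attraction received, and the attraction exerted, outside the ball of radius $\rho$:
$$\A(\rho):=\int_0^\infty\!\iint\one_{\{|x_\alpha|>\rho\}}\,j_\ab\,\d m\,\d m\,\d t,\qquad
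 \B(\rho):=\int_0^\infty\!\iint\one_{\{|\del{x}|>\rho\}}\,j_\ab\,\d m\,\d m\,\d t .$$
We also set $M(\rho):=m\{\max_{[-\otau,0]}|x_\alpha|>\rho\}$. By \eqref{eq:gen}, the mean distance traveled outside the ball satisfies
\begin{equation}\label{eq:length}
 \int\!\!\int_0^\infty\one_{\{|x_\alpha|>\rho\}}|\dot x_\alpha|\,\d t\,\d m\leq\A(\rho).
\end{equation}
Assumption (A3) is used only in the following lemma.

\begin{lemma}\label{lem:recip}
For $\rho,h>0$ we have $\B(\rho+h)\leq C\,(\A(\rho)+M(\rho))$, with $C=C(K,\otau,R,h)$.
\end{lemma}

\begin{proof}
Assume (A3)(i). We first consider $t\leq\otau$. An agent $\beta$ with $|x_\beta|>\rho+h$ at some time in $[-\otau,\otau]$ is either counted in $M(\rho)$, or travels a distance at least $h$ outside the ball of radius $\rho$ after time $0$. By \eqref{eq:length} and $j_\ab\leq KR$, these times contribute at most $KR\otau\,(M(\rho)+\A(\rho)/h)$ to $\B(\rho+h)$.

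For $t>\otau$ let
$$\ell_\beta(t):=\int_{t-\otau}^{t+\otau}\one_{\{|x_\beta|>\rho\}}|\dot x_\beta|\,\d r,\qquad\mbox{so that}\qquad
 \int\!\!\int_{\otau}^\infty\ell_\beta\,\d t\,\d m\leq2\otau\A(\rho).$$
Fix $\alpha$, $\beta$ and $t>\otau$ with $|x_\beta(t-\tau_\ab(t))|>\rho+h$. If $\ell_\beta(t)\geq h$, then $j_\ab(t)\leq KR\,\ell_\beta(t)/h$. Otherwise $|x_\beta|>\rho$ on all of $[t-\otau,t+\otau]$, and $\ell_\beta(t)$ is the full length of the path of $\beta$ on this interval.

In the latter case we look at the moment when $\beta$ receives the signal sent by $\alpha$ at time $t$. The map $\pi(t'):=t'-\tau_\ba(t')$ is continuous and $\pi(t)\leq t\leq\pi(t+\otau)$, so $\pi(t')=t$ for some $t'\in[t,t+\otau]$. Then
$$\xi_\ab(t)=x_\beta(t-\tau_\ab(t))-x_\alpha(t),\qquad-\xi_\ba(t')=x_\beta(t')-x_\alpha(t).$$
These two vectors involve the same position of $\alpha$, so they differ by at most $\ell_\beta(t)$. By (A3)(i), $j_\ab(t)\leq K^2j_\ba(t')+K^2\ell_\beta(t)$. In both cases we have shown that
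$$\one_{\{|\del{x}|>\rho+h\}}\,j_\ab(t)\leq\Big(\frac{KR}{h}+K^2\Big)\ell_\beta(t)+K^2\sum_{t'\in\pi^{-1}(t)}\one_{\{|x_\beta(t')|>\rho\}}\,j_\ba(t').$$
The map $\pi$ is $(1+K)$-Lipschitz. By the area formula $\int\sum_{t'\in\pi^{-1}(t)}J(t')\,\d t=\int J|\pi'|\,\d t'$, valid for measurable $J\geq0$ \cite{EG}, the integral of the last sum over $t$ is at most $(1+K)\int_0^\infty\one_{\{|x_\beta|>\rho\}}j_\ba\,\d t'$. Integration over $\alpha$ and $\beta$ gives the claim.

Now assume (A3)(ii). Pairs with $|x_\alpha|>\rho$ contribute at most $\A(\rho)$. For the remaining pairs we apply cut-balance to $S=\{\beta:|x_\beta(t)|>r\}$ and integrate over $r\in(\rho,\rho+h)$. This gives
$$h\iint\one_{\{|x_\alpha|\leq\rho,\ |x_\beta|>\rho+h\}}\,a_\ab\,\d m\,\d m\leq K\iint\one_{\{|x_\alpha|>\rho\}}\,a_\ab\,(|x_\alpha|-|x_\beta|)_+\,\d m\,\d m .$$
Since $(|x_\alpha|-|x_\beta|)_+\leq|\xi_\ab|\leq R$, we obtain $\B(\rho+h)\leq(1+KR/h)\A(\rho)$.
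\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Choose $w\in(0,\rho_*/4]$ with $\sqrt{2Rw}+w\leq r_0/2$, and put $h:=\kappa w/8$. We shall prove that
\begin{equation}\label{eq:peel}
 \A(\rho-h)\leq C\big(\A(\rho)+M(\rho_*/2)\big)\qquad\mbox{for all }\rho\in[\rho_*,R].
\end{equation}
Since $\A(R)=0$ and $\A$ is nonincreasing, at most $R/h+1$ applications of \eqref{eq:peel} prove the proposition.

Fix $\rho\in[\rho_*,R]$ and let $\rho':=\rho+h$. For a unit vector $e$ define
$$D_e(x):=|x|-e\cdot x+\big||x|-\rho'\big|,\qquad Y_e(x):=\big(1-D_e(x)/w\big)_+ .$$
The function $Y_e$ takes values in $[0,1]$ and is Lipschitz with constant $L:=3/w$. On the ball $|x|\leq\rho'$ it equals the convex function $(e\cdot x-\rho'+w)_+/w$. If $|x|\leq R$ and $Y_e(x)>0$, then $||x|-\rho'|<w$ and $|x-|x|e|^2=2|x|(|x|-e\cdot x)\leq2Rw$. Hence
\begin{equation}\label{eq:cap}
 |x-\rho'e|\leq r_0/2\qquad\mbox{and}\qquad|x|>\rho_*/2 .
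\end{equation}

Let $y_\alpha:=Y_e(x_\alpha)$. By \eqref{eq:cap} and (A2), condition \eqref{eq:complete} holds. We claim that \eqref{eq:sub} holds with
$$f_\alpha:=2L\int\one_{\{|x_\alpha|>\rho\ \mathrm{or}\ |\del{x}|>\rho'\}}\,j_\ab\,\d m(\beta).$$
For every pair we have $L|\xi_\ab|\leq\del{y}-y_\alpha+2L|\xi_\ab|$. This proves the claim when $|x_\alpha|>\rho$, because $\dot y_\alpha\leq L\int j_\ab\,\d m$. For almost all $t$ with $|x_\alpha|\leq\rho$ we have $\dot y_\alpha=\nu\cdot\dot x_\alpha$, where $\nu=e/w$ if $y_\alpha>0$ and $\nu=0$ otherwise. If $|\del{x}|\leq\rho'$, convexity gives $\nu\cdot\xi_\ab\leq\del{y}-y_\alpha$. For the other $\beta$ we use $\nu\cdot\xi_\ab\leq L|\xi_\ab|$. This proves the claim.

We have $\int_0^\infty\!\int f\,\d m\,\d t\leq2L(\A(\rho)+\B(\rho'))$. Proposition \ref{prop:scalar}, Lemma \ref{lem:recip} and \eqref{eq:cap} now give, uniformly in $e$,
\begin{equation}\label{eq:e}
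 \int_0^\infty\!\iint\one_{\{Y_e(x_\alpha)>1-\kappa\}}\,a_\ab\big|Y_e(\del{x})-Y_e(x_\alpha)\big|\,\d m\,\d m\,\d t\leq C\big(\A(\rho)+M(\rho_*/2)\big).
\end{equation}

Consider $\alpha,\beta,t$ with
\begin{equation}\label{eq:shell}
 \rho-h<|x_\alpha|\leq\rho,\qquad|\del{x}|\leq\rho'.
\end{equation}
Let $\Sigma$ be the set of unit vectors $e$ with $1-e\cdot x_\alpha/|x_\alpha|<\kappa w/(2R)$. For $e\in\Sigma$ we have $D_e(x_\alpha)<\kappa w/2+2h<\kappa w$, that is, $Y_e(x_\alpha)>1-\kappa$. The difference $|Y_e(\del{x})-Y_e(x_\alpha)|$ equals $|e\cdot\xi_\ab|/w$ if $Y_e(\del{x})>0$, and is at least $1/2$ otherwise. In both cases it is at least $|e\cdot\xi_\ab|/(2R)$. The set $\Sigma$ is a spherical cap of fixed opening, so by rotation invariance and compactness
$$\int_\Sigma|e\cdot\xi|\,\d e\geq c\,|\xi|\qquad\mbox{for all }\xi\in\R^d,$$
with $c=c(d,\kappa w/R)>0$. For $d=1$, $\d e$ is the counting measure on $\{\pm1\}$.

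Integrating \eqref{eq:e} over the unit sphere, we thus bound the integral of $j_\ab$ over the set \eqref{eq:shell} by $C(\A(\rho)+M(\rho_*/2))$. The rest of $\A(\rho-h)$ is at most $\A(\rho)+\B(\rho')$. Another application of Lemma \ref{lem:recip} gives \eqref{eq:peel}.
\end{proof}

\section{Clusters and mean-field limit}\label{sec:clusters}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Apply Proposition \ref{prop:loc} with $|o|=3R_0$ and $\rho_*=R_0$. All trajectories stay at distance at least $2R_0$ from $o$, so we obtain \eqref{eq:main}. Since $|\dot x_\alpha|\leq\int j_\ab\,\d m(\beta)$, the mean length of the trajectories is at most $C$. Hence almost every trajectory converges, and $\mu_t$ converges weakly to the law $\mu_\infty$ of the limits.

Let $\vartheta\geq0$ be a Lipschitz function on $[0,2R_0]$ such that $\vartheta(|\xi_\ab|)\leq Kj_\ab$. For $t\geq\otau$,
$$\vartheta(|x_\beta(t)-x_\alpha(t)|)\leq Kj_\ab(t)+\operatorname{Lip}(\vartheta)\int_{t-\otau}^t|\dot x_\beta|\,\d r .$$
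Therefore, with $C$ from \eqref{eq:main},
\begin{equation}\label{eq:theta}
 \int_0^\infty\!\iint\vartheta(|x-y|)\,\d\mu_t\,\d\mu_t\,\d t\leq\otau\max\vartheta+\big(K+\otau\operatorname{Lip}(\vartheta)\big)C .
\end{equation}
The inner double integral converges as $t\to\infty$, so its limit is zero. By continuity, $\vartheta(|x-y|)=0$ for all $x,y\in\operatorname{supp}\mu_\infty$. By (A2) we may take $\vartheta(r)=(\min\{r,r_0-r\})_+$. Thus distinct points of the bounded set $\operatorname{supp}\mu_\infty$ are at least $r_0$ apart, and there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fs}]
By Lemma \ref{lem:wp}, the solution exists, is unique and satisfies the assumptions of Theorem \ref{thm:gen}. This gives the first bound in \eqref{eq:fs} and the convergence. In the preceding proof we may also take $\vartheta(r)=r\psi(r)$. Then \eqref{eq:theta} is the second bound in \eqref{eq:fs}, and $\psi(|z_k-z_l|)=0$ for distinct points $z_k,z_l$ of $\operatorname{supp}\mu_\infty$.
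\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfl}]
Since $\X$ is compact, $W_1(P_n,P)\to0$. Let $m_n$ be an optimal coupling of $P_n$ and $P$. On the population $(\X\times\X,m_n)$ we solve the system with each of the two coordinate maps as initial datum. By uniqueness, the two solutions $x^n$ and $x$ are the pullbacks of the solutions on $(\X,P_n)$ and $(\X,P)$. By \eqref{eq:stab},
\begin{equation}\label{eq:finiteT}
 \int\max_{[-\otau,T]}|x^n_\alpha-x_\alpha|\,\d m_n\leq e^{\Lambda T}W_1(P_n,P)\to0\qquad\mbox{for every }T>0,
\end{equation}
which proves the first statement. If $\psi>0$ on $[0,2R_0]$, Theorem \ref{thm:fs} allows only one cluster.

Assume now that $\mu_\infty=\delta_o$, and fix $\rho\in(0,R_0]$ and $\delta>0$. By Theorem \ref{thm:fs} and dominated convergence, there is $T>0$ with $\int\sup_{t\geq T-\otau}|x_\alpha(t)-o|\,\d P\leq\delta$. By \eqref{eq:finiteT}, for large $n$,
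$$\int\max_{[T-\otau,T]}|x^n_\alpha-o|\,\d m_n\leq2\delta,\qquad\mbox{hence}\qquad m_n\Big\{\max_{[T-\otau,T]}|x^n_\alpha-o|>\rho/2\Big\}\leq\frac{4\delta}{\rho}.$$
For $t\geq T$ we have
$$|x^n_\alpha(t)-o|\leq\rho+|x^n_\alpha(T)-o|+\int_T^\infty\one_{\{|x^n_\alpha-o|>\rho\}}|\dot x^n_\alpha|\,\d r .$$
We apply Proposition \ref{prop:loc} to $x^n$, with initial time $T$ and $\rho_*=\rho$. Its constant $C_\rho$ depends neither on $n$ nor on $T$. For large $n$ we obtain
$$\sup_{t\geq T}W_1(\mu^n_t,\mu_t)\leq\rho+3\delta+4C_\rho\delta/\rho ,$$
and the bound passes to the limit $t=\infty$. We combine it with \eqref{eq:finiteT}, and let first $n\to\infty$, then $\delta\to0$, and finally $\rho\to0$.
\end{proof}

\end{document}
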